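\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1. }}{\hfill$\square$\vskip .4cm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Bo}{{\mathbf B}_0}
\newcommand{\Bl}{{\mathbf B}_1}
\newcommand{\eps}{{\epsilon}}

\begin{document}
\title{A short proof of the conformal invariance\\ of hole heights in domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a planar region with $k$ holes and let $P_\eps$ be Temperleyan
polyominos approximating it. Kenyon proved that in a random domino tiling of
$P_\eps$ the heights of the holes, measured from their means, have a
conformally invariant limit law. We give a short proof which does not use the
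inverse Kasteleyn matrix. Up to a phase, the characteristic function of the
heights is exactly the product of a random walk loop factor and a $k\times k$
determinant of random walk expectations. Both factors converge to their
Brownian analogues. The proof allows arbitrary Jordan boundaries and needs no
flatness near the marked points.
\end{abstract}

\noindent key words: Domino tilings, conformal invariance, random walk

\section{Introduction}

A domino tiling of a planar region is encoded by an integer-valued
{\bf height function} \cite{Thu}. The heights along the boundary of a hole
rise and fall together, so each hole carries one random integer. In one of the
first proofs of conformal invariance for a lattice model, Kenyon \cite{Ken}
showed that under Temperleyan boundary conditions the fluctuations of these
integers have a conformally invariant scaling limit.

His proof finds the limit of the coupling function (the inverse Kasteleyn
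matrix) by discrete complex analysis, expands every joint moment as a multiple
integral of determinants, and solves a moment problem. Starting from these
integrals, Nicoletti \cite{Nic} identified the limit as a discrete Gaussian.
Chelkak and Deiman \cite{CD} treat other boundary conditions on a cylinder,
also through the coupling function. Temperleyan graphs with interior punctures
have been studied by Berestycki, Laslier and Ray \cite{BLR}, using scaling
limits of spanning forests, and by Basok \cite{Bas}, using families of discrete
Cauchy--Riemann operators.

Here we prove Kenyon's theorem, in the following slightly stronger form, by
linear algebra and the convergence of random walk to Brownian motion.

\begin{thm}\label{main}
Let $U\subset\C$ be a region bounded by disjoint Jordan curves
$D_0,\dots,D_k$, with $D_0$ outermost, and mark a point $d_j$ on each $D_j$.
Let $P_\eps$ be Temperleyan polyominos approximating $U$ in the sense of
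section \ref{approx}. Let $h=(h_1,\dots,h_k)$ be the heights of the holes in a
uniform random tiling of $P_\eps$. As $\eps\to0$, the vector $h-\E h$
converges in distribution, together with all its moments. The limit depends
only on the conformal type of $(U,d_0,\dots,d_k)$.
\end{thm}

Two marked regions have the same conformal type if there is a conformal
isomorphism between them whose boundary extension takes $d_j$ to $d_j'$ for
every $j$. Theorem 1 of \cite{Ken} is the case where the boundary is
(piecewise) smooth and $P_\eps$ is straight near the marked points.

The heart of the proof is an identity which holds at fixed $\eps$. Its terms
are defined in section \ref{rot}.

\begin{thm}\label{exact}
For each small $\eps$ we have $\det M_\eps(0)\ne0$, and there is $c\in\R^k$
such that
\[
\E\,e^{it\cdot h}=e^{ic\cdot t}\,
\frac{\det\Delta_\eps(t)}{\det\Delta_\eps(0)}\,
\frac{\det M_\eps(t)}{\det M_\eps(0)},\qquad t\in\R^k .
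\]
Here $\Delta_\eps(t)$ is a Dirichlet Laplacian twisted by a phase around each
hole, and $M_\eps(t)$ is a $k\times k$ matrix whose $j$th row is an
expectation over a random walk started next to $d_j$.
\end{thm}

Both factors see only the homotopy classes of macroscopic paths. This is why
they converge, and why their limits are conformally invariant.

Twisting the Kasteleyn matrix to obtain a characteristic function is a standard
device; see \cite{Dub}. The closest precedents for our argument are the work
of Dub\'edat and Gheissari \cite{DG}, who control height changes on a torus by
twisted Laplacians and the invariance principle, and that of Berestycki, Lis,
Liu and Peltola \cite{BLLP}, who use Fomin's identity to write the law of the
winding of tree branches in an annulus as a loop factor times a determinant.
The triangular form in section \ref{factor} is an algebraic version of
Temperley's bijection \cite{KPW}, and the affine maps used there are a form of
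Fox's free differential calculus \cite{Fox}. The formula for several holes
appears to be new.

We take definitions from \cite{Ken} but none of its results. Apart from
textbook facts, we quote Kasteleyn's sign rule, Donsker's theorem for walks and
bridges, and the conformal invariance of Brownian motion and of its loop
measure.

Section \ref{defs} contains the definitions, and section \ref{twist} the proof
of Theorem \ref{exact}. The limits of the two factors are found in section
\ref{limits}. In section \ref{proof} we deduce Theorem \ref{main} and work out
the annulus. Section \ref{remarks} has some closing remarks.

\section{Definitions}\label{defs}

\subsection{Polyominos and their graphs}

Tile the plane by squares of side $\eps$ centered on $\eps\Z^2$, and identify
each square with its center. The square $\eps(x,y)$ is white if $x+y$ is even.
Otherwise it is black, of type $0$ if $x$ is odd and of type $1$ if $y$ is odd.

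An {\bf even polyomino} $Q$ is a connected finite union of squares, bounded by
disjoint simple closed curves, such that at every corner (convex or concave)
the square containing the bisector of the interior angle is of type $1$. Write
$W,B_0,B_1$ for the sets of white, type $0$ and type $1$ squares of $Q$. The
squares along each side of $Q$ alternate between $B_1$ and $W$. So $Q$ contains
all eight squares around any square of $B_0$, and both type $1$ neighbors of
any square of $W$.

Each $w\in W$ carries two perpendicular edges. The first joins its type $1$
neighbors; these edges form a connected graph $\Bl$ on $B_1$. The second joins
its type $0$ neighbors, except that we cut it off at $\partial Q$ when such a
neighbor is not in $Q$. These edges form a graph $\Bo$ on $B_0\cup Y$, where
$Y\subset\partial Q$ is the set of cut-off ends. The edges of $\Bo$ divide $Q$
into discs, one around each square of $B_1$. By {\bf the walk} we mean simple
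random walk on the type $0$ squares, linearly interpolated and stopped when it
reaches $Y$.

A {\bf Temperleyan polyomino} $P$ is obtained from an even polyomino $Q$ with
$k$ holes by removing a square $s_0\in B_1$ which touches the outer boundary,
and adding in the $j$th hole an {\bf exposed square} $s_j$, of type $0$, which
borders exactly one square $w_j$ of $Q$. The edge of $\Bo$ through $w_j$ has an
end $y_j\in Y$ on the side of $s_j$. Call its other end $x_j$. We also fix a
point $y_0$ of the outer boundary of $Q$ lying on the square $s_0$.

\subsection{Heights of the holes}

Along a side of a square with black on the left, the height of a tiling changes
by $-3$ if that side bisects a domino and by $+1$ if not. By Euler's formula a
hole of $Q$ has one more black square than white. So each hole of $P$ is
balanced and the height is single-valued. Let $h_j$ be the height of a vertex
on the boundary of the $j$th hole, relative to a vertex on the outer boundary.
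No domino crosses $\partial P$, so $h_j-\E h_j$ does not depend on these two
vertices.

\subsection{Approximation}\label{approx}

Let $\eps\to0$ along a sequence. Tileable Temperleyan polyominos $P=P_\eps$
{\bf approximate} $U$ if $s_j\to d_j$ for $0\le j\le k$, and the $k+1$ boundary
curves of $Q=Q_\eps$, suitably parametrized, converge uniformly to one-to-one
parametrizations of $D_0,\dots,D_k$. This includes the approximations of
\cite[section 5.3]{Ken}, whose boundaries stay close to $\partial U$ and
advance in the same direction. By comparing winding numbers one sees that a
compact subset of $U$ eventually lies inside $Q$, and a compact subset of
$\C\setminus\overline U$ eventually lies outside $Q$.

\subsection{Cuts and rotations}\label{rot}

Choose a point $a_j$ inside each hole of $U$, and disjoint {\bf cuts}
$c_1,\dots,c_k$, where $c_j$ runs from $a_j$ to infinity. We require that $c_j$
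meet $\partial U$ only once on $D_j$ and once on $D_0$, at unmarked points, and
that some homeomorphism of the plane take the cuts to parallel rays. Such cuts
exist by the Schoenflies theorem. We always take $\eps$ so small that $a_j$
lies in the $j$th hole of $P$, the $j$th inner boundary of $Q$ meets no cut
other than $c_j$, and no cut passes within $3\eps$ of $s_0,\dots,s_k$.

A path $\gamma$ avoiding the points $a_j$ has a {\bf word} in the free group on
$k$ letters. It lists the cuts crossed, with exponent $+1$ for a
counterclockwise crossing and $-1$ for a clockwise one. (A point on a cut is
regarded as lying just to its left.) The reduced word depends only on the
homotopy class of $\gamma$. If the endpoints are off the cuts, it is unchanged
by small uniform perturbations. Let $n(\gamma)\in\Z^k$ be the vector of
exponent sums. For a loop, $n_j$ is the winding number about $a_j$.

Given $\lambda\in(\C\setminus\{0\})^k$ and $b\in\C^k$, put
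\[
R_j(z)=b_j+\lambda_j(z-b_j).
\]
When $|\lambda_j|=1$ this is a {\bf rotation} about $b_j$. Substituting the
$R_j$ into the word of $\gamma$ gives an affine map $R_\gamma$, with
\[
R_{\gamma\gamma'}=R_\gamma\circ R_{\gamma'},\qquad
R_\gamma(z)=\lambda^{n(\gamma)}z+R_\gamma(0),
\]
where $\lambda^n=\prod_j\lambda_j^{n_j}$. The term $R_\gamma(0)$ is linear in
$b$, and its coefficients are Laurent polynomials in $\lambda$.

Define {\bf boundary values} $\beta$ on $\partial Q$ as follows. On the $j$th
inner curve $\beta=b_j$. On the outer curve $\beta(y)=R_\alpha(0)$, where the
{\bf closing arc} $\alpha$ runs counterclockwise along the boundary from $y$ to
$y_0$. Since $R_j$ fixes $b_j$,
\begin{equation}\label{parallel}
\beta(y)=R_\alpha\beta(y')\quad
\mbox{for every boundary arc $\alpha$ from $y$ to $y'$ which avoids $y_0$.}
\end{equation}
Define $\beta$ on $\partial U$ in the same way, with $d_0$ in place of $y_0$.
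For a path $\gamma$ ending at a boundary point $y$, set
$\Phi(\gamma)=R_\gamma\beta(y)$.

Whenever a variable $t\in\R^k$ appears, we take $\lambda_j=e^{-4it_j}$. Let
\[
u_\eps(z)=\E\,\Phi(\mbox{the walk from }z),\qquad z\in B_0\cup Y .
\]
This is linear in $b$. It is finite because $|\Phi|$ grows at most linearly in
the number of steps. The matrices of Theorem \ref{exact} are
\[
\bigl(M_\eps(t)\,b\bigr)_j=b_j-u_\eps(x_j),\qquad
\bigl(\Delta_\eps(t)\,g\bigr)(s)=4g(s)-\sum_{f\in B_0,\ f\sim s}\lambda^{n(sf)}g(f),
\]
where $g\in\C^{B_0}$, $s\in B_0$, the relation $\sim$ is adjacency in $\Bo$,
and $sf$ is the segment from $s$ to $f$.

\section{The twisted Kasteleyn matrix}\label{twist}

\subsection{The characteristic function}

Let $e(s,w)\in\{\pm1,\pm i\}$ be the unit vector pointing from $w$ to $s$. The
matrix $K$ has rows indexed by the black squares of $P$ and columns indexed by
$W$. Its entries are
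\[
K(s,w)=e(s,w)\,\lambda^{n(sw)}
\]
when $s$ and $w$ are adjacent, and $0$ otherwise. It is square because $P$ is
tileable.

\begin{lemma}\label{kast}
We have $\det K(0)\ne0$ and $\E\,e^{it\cdot h}=e^{ic\cdot t}\det K(t)/\det K(0)$
for some $c\in\R^k$.
\end{lemma}

\begin{proof}
The nonzero terms of $\det K$ correspond to tilings $T$. The term of $T$
contains the factor $\lambda^{N(T)}$, where $N(T)$ is the sum of $n(sw)$ over
the dominos of $T$. Given two tilings, orient the dominos of $T$ from black to
white and those of $T'$ from white to black. Together they form doubled edges
and disjoint cycles.

Kasteleyn's rule \cite{Kas}, \cite[section 3]{Lec} says that the alternating
product of the weights $e(s,w)$ around a simple cycle of length $2m$ which
encloses $p$ lattice points is $(-1)^{m+1+p}$. Our cycles enclose only whole
dominos and whole holes of $P$, so $p$ is even. The remaining sign $(-1)^{m+1}$
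cancels the sign of the cyclic permutation. Hence at $t=0$ all the terms are
equal, and $\det K(t)/\det K(0)=\E\,\lambda^N$.

The total winding number of the cycles about $a_j$ is $N_j(T)-N_j(T')$. The
height of $T$ minus the height of $T'$ drops by $4$ on crossing a cycle from
right to left, and is otherwise constant. Therefore $h+4N$ is deterministic.
\end{proof}

\subsection{Factoring the determinant}\label{factor}

Let $g\in\C^{B_0}$ and $b\in\C^k$, and extend $g$ to $Y$ by $g=\beta$. Define a
twisted gradient $\theta=\theta_{g,b}\in\C^W$ by
\[
\theta(w)=\sum_f\overline{e(f,w)}\;R_{wf}\,g(f),
\]
where $f$ runs over the two ends of the edge of $\Bo$ through $w$. It depends
linearly on $(g,b)$.

\begin{lemma}\label{Ktheta}
For all $\lambda\in(\C\setminus\{0\})^k$,
\[
(K\theta)(s)=\begin{cases}
0&\mbox{if }s\in B_1\setminus\{s_0\},\\
4g(s)-\sum_{f\sim s}R_{sf}\,g(f)&\mbox{if }s\in B_0,\\
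b_j-g(x_j)&\mbox{if }s=s_j,\ 1\le j\le k .
\end{cases}
\]
\end{lemma}

\begin{proof}
The two coefficients in $\theta(w)$ are opposite, so the translation part of
$R_{sw}$ cancels when we apply $R_{sw}$ to both terms. Thus
\[
(K\theta)(s)=\sum_{w}\sum_f e(s,w)\,\overline{e(f,w)}\;R_{swf}\,g(f),
\]
where $w$ runs over the white neighbors of $s$. If $s$ is of type $0$, the
coefficient is $1$ when the path $swf$ doubles back and $-1$ when it goes
straight on. This gives the last two cases.

If $s\in B_1$, the coefficient is $i$ when $swf$ turns left and $-i$ when it
turns right. Pair the left turn $swf$ with the right turn $sw'f'$, where $w'$
is the next neighbor of $s$ in $W$ counterclockwise from $w$ (possibly $w$
itself). There are two cases. Either $f=f'\in B_0$, and the two paths are
homotopic. Or $f,f'$ are consecutive points of $Y$, joined by a boundary arc
$\alpha$ of the disc around $s$, and $swf$ followed by $\alpha$ is homotopic to
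$sw'f'$. As $s\neq s_0$, this arc avoids $y_0$, and (\ref{parallel}) applies.
In both cases $R_{swf}\,g(f)=R_{sw'f'}\,g(f')$, so the pair cancels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix a spanning tree of $\Bl$, regarded as a set $S\subset W$. Consider the
change of variables
\[
L\colon\C^S\oplus\C^{B_0}\oplus\C^k\to\C^W,\qquad L(\xi,g,b)=\xi+\theta_{g,b}.
\]
Its matrix is square, since $|S|+|B_0|+k=(|B_1|-1)+|B_0|+k$ is the number of
black squares of $P$. By Lemma \ref{Ktheta},
\begin{equation}\label{block}
KL=\begin{pmatrix}A&0\\ \ast&H\end{pmatrix}.
\end{equation}
Here $A$ is the submatrix of $K$ with rows $B_1\setminus\{s_0\}$ and columns
$S$, and $H$ is the map on $(g,b)$ given by the last two cases of the lemma.
Call a nonzero constant times some $\lambda^n$ a monomial. Then $\det A$ is a
monomial, because the edges of a rooted tree can be matched to its non-root
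vertices in exactly one way.

We claim that $\det L$ is a monomial too. It is a Laurent polynomial in
$\lambda$, so it suffices to show that $L$ is injective for every
$\lambda\in(\C\setminus\{0\})^k$. Suppose $L(\xi,g,b)=0$. Then $A\xi=0$ by
(\ref{block}), so $\xi=0$ and $\theta_{g,b}=0$. Hence the relation
\begin{equation}\label{flat}
g(f)=R_\gamma\,g(f')
\end{equation}
holds when $\gamma$ is an edge of $\Bo$ from $f$ to $f'$. By (\ref{parallel})
it also holds when $\gamma$ is a boundary arc between consecutive points of
$Y$, other than the arc containing $y_0$. Every path in $Q$ between vertices of
$\Bo$ is homotopic to a chain of such edges and arcs: push it onto the
boundaries of the discs, and replace the excluded arc by the rest of the
boundary of its disc. So (\ref{flat}) holds for all paths in $Q$. Any two
vertices are joined in $Q$ by a path with trivial word, since we may append
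loops around the holes. Thus $g$ is constant on $B_0\cup Y$. It vanishes at the
point of $Y$ just before $y_0$, so $g=0$ and $b=0$. This proves the claim.

It follows that $\det K$ is a monomial times $\det H$. Now let
$\lambda_j=e^{-4it_j}$. The block of $H$ from $\C^{B_0}$ to $\C^{B_0}$ is
$\Delta_\eps(t)$, which is invertible because the walk is eventually stopped.
For given $b$, the unique $g$ which makes the $B_0$ components of $H(g,b)$
vanish is $g=u_\eps$, by the Markov property. The other components are then
$b_j-u_\eps(x_j)$. So the Schur complement of $\Delta_\eps(t)$ is $M_\eps(t)$,
and $\det H=\det\Delta_\eps(t)\det M_\eps(t)$. Lemma \ref{kast} finishes the
proof.
\end{proof}

\section{Asymptotic values of the two factors}\label{limits}

Below, $C$ and $c$ denote positive constants independent of $\eps$. We use
twice the following fact.
\begin{quote}
$(*)$ Almost surely, Brownian motion visits $\C\setminus\overline U$
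immediately after it first hits $\partial U$.
\end{quote}
Indeed it then makes arbitrarily small loops around the hitting point, and a
small such loop meets both sides of the Jordan curve through that point.

\subsection{Loops}

The {\bf Brownian loop measure} $\mu_U$ gives weight
$dz\,d\tau/(2\pi\tau^2)$ to a Brownian bridge from $z$ to $z$ of duration
$\tau$, restricted to the event that the bridge stays in $U$. (Here $dz$ is
area.) As a measure on unrooted loops up to time change, it is conformally
invariant \cite{LW}. The next statement is a simple case of the convergence of
loop measures \cite{LT}, and we prove it directly.

\begin{prop}\label{loops}
The ratio $\Lambda_\eps(t)=\det\Delta_\eps(t)/\det\Delta_\eps(0)$ is even in
$t$, and converges to the continuous function
\[
\Lambda(t)=\exp\int\bigl(1-\lambda^{n(\ell)}\bigr)\,d\mu_U(\ell).
\]
\end{prop}

\begin{proof}
It is even because $\Delta_\eps(-t)$ is the transpose of $\Delta_\eps(t)$. The
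expansion $\log\det(I-X)=-\sum_m\operatorname{tr}X^m/m$ gives
\begin{equation}\label{loopsum}
\log\Lambda_\eps(t)=\sum_\ell\frac{4^{-|\ell|}}{|\ell|}
\bigl(1-\lambda^{n(\ell)}\bigr),
\end{equation}
summed over rooted lattice loops $\ell$ on $B_0$, of length $|\ell|>0$. Group
the loops by their root $z$ and their length $2m$, and put $\tau=4\eps^2m$. The
probability of return after $2m$ steps is asymptotic to $1/(\pi m)$. So
(\ref{loopsum}) is the integral of a step function of $(z,\tau)$, with cells of
area $4\eps^2$ in $z$ and length $4\eps^2$ in $\tau$, whose value is
\[
\frac{1+o(1)}{2\pi\tau^2}\;
\E\Bigl[\bigl(1-\lambda^{n(\ell)}\bigr){\mathbf 1}_{\ell\subset Q}\Bigr].
\]
Here $\ell$ is a random walk bridge of $2m$ steps from $z$, and the $o(1)$ is
bounded and tends to $0$ as $m\to\infty$.

For fixed $(z,\tau)$ this bridge converges in law to the Brownian bridge (rotate
by $45^\circ$ to get two independent one-dimensional bridges, and apply
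\cite{Lig}). By $(*)$ and local absolute continuity, the Brownian bridge almost
surely either stays in $U$ or leaves $\overline U$. So the expectation
converges to its Brownian counterpart.

For domination, note that $z$ ranges over a bounded set, and that a loop in $Q$
with $n(\ell)\ne0$ has diameter at least $c$. By the local limit theorem, each
half of the bridge has bounded density with respect to the free walk. Doob's
$L^4$ inequality then bounds the probability of such a diameter by $C\tau^2$.
The integrand is therefore at most $C\min(1,\tau^{-2})$, uniformly in $t$.
Dominated convergence gives both the limit and its continuity.
\end{proof}

\subsection{Walks from the exposed squares}

Let $u(z)=\E\,\Phi(\gamma)$, where $\gamma$ is Brownian motion from $z$ stopped
on $\partial U$. Let $v(z)$ be the probability that $\gamma$ ends on $D_0$, and
$v_\eps(z)$ the probability that the walk from $z$ ends on the outer boundary
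of $Q$.

Fix $j\ge1$. Write $V_r$ for the disc of radius $r$ about $d_j$, and choose
$r_0$ so that the closure of $V_{2r_0}$ meets no cut and no $D_i$ with
$i\ne j$. In $V_{2r_0}$ the functions $b_j-u_\eps$ and $v_\eps$ are discrete
harmonic on $B_0$ and vanish on $Y$. Likewise $b_j-u$ and $v$ are harmonic in
$U\cap V_{2r_0}$ and vanish on $D_j$. We extend these last two by zero outside
$U$.

\begin{lemma}\label{donsker}
Fix $b$. For each $t$, we have $u_\eps\to u$ and $v_\eps\to v$ uniformly on
$V_{2r_0}$, and the limits are continuous there. Each derivative of $u_\eps$
with respect to $t$ is bounded uniformly in $\eps$, $z$ and $t$.
\end{lemma}

\begin{proof}
Let $\nu$ be the length of the reduced word of the walk, followed by its
closing arc if there is one. Then $\Phi$ is a sum of at most $2\nu+1$ terms
$\pm\lambda^nb_i$ with $|n|\le\nu$. So its $t$-derivatives of order $p\geq0$
are $O((\nu+1)^{p+1})$.

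By compactness there is $\rho>0$ such that any path in $Q$ of diameter at most
$3\rho$ has a word of length at most $1$. The closing arcs are equicontinuous,
so their words have bounded length. Break the walk each time it has moved a
further distance $\rho$. By lattice symmetry each piece moves at least $\rho/2$
to the right with probability at least $1/4$, and a bounded number of
consecutive such pieces leaves $Q$. Hence $\nu$ has an exponential tail,
uniformly in $\eps$ and $z$. This bounds the derivatives and makes $\Phi$
uniformly integrable.

Now let $z_\eps$ be vertices of $\Bo$ in $V_{2r_0}$ converging to a point $z$.
By Donsker's theorem we may couple the free walks from $z_\eps$ so that they
converge almost surely, locally uniformly, to Brownian motion from $z$. By
$(*)$ the stopped paths converge as well. Almost surely the Brownian endpoint
is not $d_0$ and is not on a cut. So for small $\eps$ the two paths end on
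corresponding boundary curves and have the same word, as do their closing arcs.
They then have the same $\Phi$. Thus $u_\eps(z_\eps)\to u(z)$ and
$v_\eps(z_\eps)\to v(z)$. As the sequence $z_\eps$ was arbitrary, the limits
are continuous and the convergence is uniform.
\end{proof}

Straighten $D_j$ near $d_j$ by a conformal map, and apply Schwarz reflection to
$b_j-u$ and $v$. Since $v>0$ in $U$, its normal derivative is then nonzero. So
we may define a $k\times k$ matrix $M(t)$ by
\begin{equation}\label{Mdef}
\bigl(M(t)\,b\bigr)_j=\lim_{z\to d_j,\ z\in U}\frac{b_j-u(z)}{v(z)} .
\end{equation}

\begin{prop}\label{rows}
For small $\eps$ we have $v_\eps(x_j)>0$ for all $j$. After its $j$th row is
divided by $v_\eps(x_j)$, the matrix $M_\eps(t)$ converges to $M(t)$, locally
uniformly in $t$ and with all derivatives. Moreover $\det M(0)\ne0$.
\end{prop}

The only point that needs work is that the walk from $x_j$ rarely gets far from
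$d_j$. We show that when it does, it has a fair chance of reaching the outer
boundary. This is a weak form of the boundary Harnack principle (compare
\cite{CW}). The use of a level path of the Green's function is borrowed from
\cite{CS}.

\begin{lemma}\label{escape}
Fix $0<r\le r_0$. Let $p_\eps(r)$ be the probability that the walk from $x_j$
visits a vertex of $B_0$ outside $V_r$. Then $p_\eps(r)\le C\,v_\eps(x_j)$ for
small $\eps$, where $C$ may depend on $r$.
\end{lemma}

\begin{proof}
We may assume $x_j\in B_0$. Let $G(z)$ be the expected number of visits to
$z\in B_0$ by the walk from $x_j$, and put $G=0$ elsewhere. By reversibility
$G$ is superharmonic on $B_0$, and harmonic except at $x_j$. Let $\Sigma$ be
the set of type $0$ squares in $V_{r/2}$ from which one step leads out of
$V_{r/2}$, and let $m=\max_\Sigma G$.

{\it Step 1: $p_\eps(r)\le Cm$.}
Decompose according to the last visit to $V_{r/2}$ before leaving $V_r$. This
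gives $p_\eps(r)\le m\sum_{z\in\Sigma}\operatorname{es}(z)$, where
$\operatorname{es}(z)$ is the probability that the free walk from $z$ leaves
$V_r$ before returning to $V_{r/2}$. The sum is a quarter of the effective
conductance across the annulus $V_r\setminus V_{r/2}$. It is bounded, by
Dirichlet's principle \cite[chapter 2]{LP} with a test function that is linear
in $|z-d_j|$ on the annulus.

{\it Step 2: $G\ge cm$ on a fixed disc $O$ with $\overline O\subset U\cap V_r$.}
Assume $m>0$. By the maximum principle there is a lattice path $\Gamma$ in
$B_0$ from $x_j$ to $\Sigma$ along which $G\ge m$. It suffices to show that the
walk from any vertex $z\in O$ hits $\Gamma$ with probability at least $c$.

Take a subarc of $D_j$ in $V_{r/4}$ with $d_j$ in its interior. Take a simple
arc in $V_{r/4}$ which starts in the hole, enters $U$ at one end of this
subarc, and returns to the hole at the other end, meeting $D_j$ nowhere else.
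(For smooth $D_j$ use part of a circle, and in general use the Schoenflies
theorem.) Split it into two halves at a point $o\in U$. Fix a small $\eta>0$
and let $O$ be the disc of radius $\eta/2$ about $o$. Say that the free walk
{\it follows} a half if it gets within $\eta$ of the far end before leaving the
$\eta$-neighborhood of that half. By Donsker's theorem each half is followed
with probability at least $c$, from any $z\in O$.

We claim that for one of the two halves, every trajectory from $z$ which
follows it hits $\Gamma$ before $\partial Q$. If not, choose for each half a
trajectory which avoids $\Gamma$, stopped on $\partial Q$. They end near the
two ends of our subarc. Together with the arc of $\partial Q$ through $y_j$
that joins their endpoints, they form a closed curve in $V_{r/3}$. This curve
has winding number $0$ about $s_j$, because it does not enter the hole of $Q$,
which contains both $s_j$ and the point $a_j\notin V_{r/3}$. It crosses the
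segment from $s_j$ to $x_j$ exactly once, at $y_j$, so it has winding number
$\pm1$ about $x_j$. But $\Gamma$ joins $x_j$ to a point outside $V_{r/3}$
without meeting the curve. This contradiction proves the claim.

{\it Step 3: $m\le Cv_\eps(x_j)$.}
By Step 2 the walk from $x_j$ makes on average at least $cm\eps^{-2}$ visits to
$O$. From any vertex its expected lifetime is at most $C\eps^{-2}$. So it hits
$O$ with probability at least $cm$. Finally $v_\eps\ge c$ on $O$, by Lemma
\ref{donsker}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rows}]
Fix $j$ and $b$. The function $b_j-u_\eps$ and its $t$-derivatives are bounded,
and in $V_{2r_0}$ they are harmonic and vanish on $Y$. Stopping the walk when
it leaves $V_{r_0}$ shows that their values at $x_j$ are $O(p_\eps(r_0))$, and
hence $O(v_\eps(x_j))$ by Lemma \ref{escape}. The $j$th row of $M_\eps(0)$ is
nonzero by Theorem \ref{exact}, so $v_\eps(x_j)>0$. Also every derivative of
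the normalized matrix is bounded. By Arzel\`a--Ascoli it suffices to prove
convergence for each fixed $t$.

Let $\kappa$ be the limit (\ref{Mdef}). Given $\delta>0$, choose $r\le r_0$ so
that $|b_j-u-\kappa v|\le\delta v$ on $V_{2r}$. By Lemma \ref{donsker},
\[
|b_j-u_\eps-\kappa v_\eps|\le\delta v_\eps+o(1)\qquad
\mbox{uniformly on }V_{2r},
\]
and the left side vanishes on $Y\cap V_{2r}$. Stop the walk from $x_j$ when it
leaves $V_r$. Optional stopping and Lemma \ref{escape} give
\[
|b_j-u_\eps(x_j)-\kappa v_\eps(x_j)|\le\delta v_\eps(x_j)+o(1)\,p_\eps(r)
\le(\delta+o(1))\,v_\eps(x_j).
\]
Since $\delta$ is arbitrary, the normalized rows converge.

At $t=0$ all the $R_j$ are the identity. So $u=\sum_{i\geq1}b_i\omega_i$ and
$v=1-\sum_{i\geq1}\omega_i$, where $\omega_i$ is the harmonic measure of $D_i$.
The off-diagonal entries of $M(0)$ are therefore nonpositive, and each row sums
to $1$. Thus $M(0)$ is strictly diagonally dominant, hence invertible. (A
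similar use of diagonal dominance occurs in \cite{Ken}.)
\end{proof}

\section{Conformal invariance of heights}\label{proof}

\subsection{Proof of Theorem \ref{main}}

Let $F_\eps(t)$ be the determinant of the normalized matrix of Proposition
\ref{rows}, and let $F(t)=\det M(t)$. The characteristic function
$\varphi_\eps$ of $h-\E h$ has zero gradient at the origin. So does
$\Lambda_\eps$, being even. This determines the phase in Theorem \ref{exact}:
\begin{equation}\label{centered}
\varphi_\eps(t)=\Lambda_\eps(t)\,\frac{F_\eps(t)}{F_\eps(0)}\,
\exp\Bigl(-t\cdot\frac{\nabla F_\eps(0)}{F_\eps(0)}\Bigr).
\end{equation}
By Propositions \ref{loops} and \ref{rows}, this converges for each $t$ to the
continuous function
\begin{equation}\label{limit}
\varphi(t)=\Lambda(t)\,\frac{F(t)}{F(0)}\,
\exp\Bigl(-t\cdot\frac{\nabla F(0)}{F(0)}\Bigr).
\end{equation}
By L\'evy's continuity theorem, $h-\E h$ converges in distribution. The limit
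does not depend on the polyominos, since (\ref{limit}) does not. It does not
depend on the cuts, since $\varphi_\eps$ does not.

For the moments, observe from (\ref{loopsum}) that $1/\Lambda_\eps$ is the
characteristic function of a compound Poisson vector $Z$ of mean zero. Take $Z$
independent of the tiling. Then $h-\E h+Z$ has characteristic function
$\varphi_\eps/\Lambda_\eps$. By (\ref{centered}) and Proposition \ref{rows},
each derivative of this function at $0$ is bounded in $\eps$. So the even
moments of each coordinate of $h-\E h+Z$ are bounded, and by Jensen's
inequality so are those of $h-\E h$. Hence all moments converge.

Finally let $\psi\colon U\to U'$ be a conformal isomorphism of marked regions.
By the theorems of Carath\'eodory and Schoenflies it extends to an
orientation-preserving homeomorphism of the plane. Use the cuts $\psi(c_j)$ for
$U'$. Then $\psi$ preserves words and boundary values, and so it preserves $n$
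and $\Phi$. Conformal invariance of Brownian motion gives $u'\circ\psi=u$ and
$v'\circ\psi=v$, so $M'=M$ by (\ref{Mdef}). Conformal invariance of the loop
measure gives $\Lambda'=\Lambda$. Thus (\ref{limit}) is the same for $U$ and
$U'$. \hfill$\square$

\subsection{Example: the annulus}

As a check on (\ref{limit}), take $U=\{1<|z|<e^a\}$ with $d_1=1$ and
$d_0=e^{a+i\vartheta}$, where $0\le\vartheta<2\pi$. Use a radial cut with
argument between $\vartheta$ and $2\pi$. Put $q=e^{-2\pi^2/a}$ and
$x=e^{\pi\vartheta/a}$. Separating variables on the flat cylinder shows that
the loops of winding number $n\ne0$ have mass $\sum_{m\ge1}q^{m|n|}/|n|$. So
\[
\Lambda\ \propto\ \prod_{m\ge1}(1-q^m\lambda)(1-q^m/\lambda).
\]
Here $b_1-\Phi$ is zero for a path ending on $D_1$. For a path ending on $D_0$
it is $\lambda^nb_1$, where $n$ is the crossing number of the path followed by
its closing arc. The Poisson kernel of a strip shows that for a Brownian
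excursion from $d_1$ to $D_0$, this number exceeds $p$ with probability
$1/(1+xq^{-p})$. Thus $F$ is the analytic continuation of
\[
(\lambda-1)\sum_{p\in\Z}\frac{\lambda^p}{1+xq^{-p}},\qquad 1<|\lambda|<1/q .
\]
Kronecker's evaluation of this sum and the Jacobi triple product give
\[
\Lambda F\ \propto\ \sum_{n\in\Z}q^{n(n-1)/2}x^{-n}\lambda^n .
\]
So the limit of $-(h_1-\E h_1)/4$ is the centered version of the law on $\Z$
with weights
\[
\exp\Bigl(-\frac{\pi^2}{a}\Bigl(n-\frac12+\frac{\vartheta}{2\pi}\Bigr)^2\Bigr).
\]
This is a discrete Gaussian with the scale found in \cite{Nic}.

\section{Concluding remarks}\label{remarks}

Lemma \ref{escape} is what lets us dispense with flatness. If $\partial Q$ is
straight in a fixed neighborhood of $d_j$, it reduces to the gambler's ruin
estimate, since both $p_\eps(r)$ and $v_\eps(x_j)$ are then of order $\eps$.

The argument is shorter than the one through the coupling function because it
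computes only the law of the hole heights. It does not give the other results
of \cite{Ken}, on local densities and on the mean height. For $k\ge2$ we have
not evaluated (\ref{limit}) in closed form. By \cite{Nic} it must be the
characteristic function of a centered discrete Gaussian, and it would be
interesting to see this directly from the Brownian formula.

\end{document}
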